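# Strange Nonchaotic Attractors under Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strange nonchaotic attractors (SNAs) are normally studied in skew products, where a quasiperiodic drive acts on a system that does not act back. We show that a weak back-action produces topological chaos in two standard families of SNAs. The only condition on the feedback is that it have different averages on the attractor and on the accompanying repeller. The driving frequency then broadens into an interval, which we compute to first order, and the topological entropy becomes positive. For the map of Grebogi, Ott, Pelikan and Yorke with golden mean driving and analytic feedback of strength $\epsilon$, the entropy lies between $c|\epsilon|^{1/2}$ and $C|\epsilon|^{1/2}\log(1/|\epsilon|)$ for all small $\epsilon\neq0$.

## I. INTRODUCTION

Strange nonchaotic attractors combine fractal geometry with nonpositive Lyapunov exponents [Grebogi *et al.*, 1984]. Their existence is a theorem in many quasiperiodically driven systems [Herman, 1983; Keller, 1996; Bjerklöv, 2009; Jäger, 2009], and in some cases their dimensions are known [Kim *et al.*, 2003; Gröger and Jäger, 2013]. In all of this work the phase of the drive evolves independently of the response.

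Prasad, Negi and Ramaswamy [2001] describe SNAs as generic under such driving. They close their review by suggesting that the skew–product structure is probably unnecessary, while doubting that periodic forcing can produce SNAs. The evidence on these questions has been numerical. An example without quasiperiodic forcing was reported by Anishchenko *et al.* [1996] and disputed by Pikovsky and Feudel [1997]. The constructions of Negi and Ramaswamy [2001] change the drive but retain the skew product, and Jalnine and Kuznetsov [2016] study a specially designed self–oscillator. We know of no rigorous result on what a small, generic feedback does to an SNA.

An example shows what happens. Consider
$$\theta_{n+1}=\theta_n+\omega+\epsilon x_n^2,\qquad x_{n+1}=2\alpha\cos(2\pi\theta_n)\tanh x_n, \tag{1}$$
with $\omega$ the golden mean. For $\epsilon=0$ this has an SNA for every $\alpha>1$, and its topological entropy $h$ is zero. We prove that for every $\alpha>1$ and all small $\epsilon\ne0$,
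$$c\,|\epsilon|^{1/2}\le h\le C\,|\epsilon|^{1/2}\log(1/|\epsilon|). \tag{2}$$

The reason is that orbits on the line $x=0$ and orbits near the SNA now have different frequencies. In $n$ steps their phases separate by about $\epsilon n$. The phases that are mapped onto $x=0$ within $n$ steps have spacing about $1/n$. When $n\sim|\epsilon|^{-1/2}$ these two lengths agree, and a curve joining the two kinds of orbit is repeatedly stretched and folded.

The link between an interval of frequencies and entropy is classical for circle maps [Alsedà *et al.*, 1988] and for torus maps [Doeff, 1997]. We also borrow the reparametrization strategy of Yomdin [1987, 1991] and the comparison method of Angenent [1990]. The main difficulty here is that the attractor is discontinuous and not uniformly hyperbolic, so persistence theorems do not apply to it.

The results are stated in Sec. II. Sections III and IV prove the lower and upper bounds for pinched systems such as Eq. (1). Section V treats invertible systems, and Sec. VI is a summary.

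## II. FEEDBACK: Setting and Results

Let $\mathbb T=\mathbb R/\mathbb Z$, let $\omega$ be any irrational number, and fix $A>1$. We call $\epsilon$ *admissible at scale* $q$ if $q$ is the denominator of a continued fraction convergent $p/q$ of $\omega$ and
$$A^{-1}\le|\epsilon|q^2\le A .$$
If $\omega$ has bounded partial quotients and $A$ is large, every small $\epsilon\neq0$ is admissible. All asymptotic statements refer to $q\to\infty$ and are uniform over admissible $\epsilon$ and over orbits. Constants $c,C>0$ depend only on the system and on $A$.

Phases are lifted to $\mathbb R$ when needed. The *frequency set* $\rho(F)$ of a map $F$ consists of all limit points of $(\theta_n-\theta_0)/n$, over all orbits.

In both families below, the unperturbed system has a repelling invariant graph $\varphi_0$ and an attracting one, $\varphi_1$. For a feedback function $g$, put
$$g_i=\int_{\mathbb T} g(\theta,\varphi_i(\theta))\,d\theta,\qquad \Delta=g_1-g_0,\qquad \omega_i=\omega+\epsilon g_i .$$
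Let $\mathcal I$ be the closed interval with endpoints $g_0$ and $g_1$. We shall prove the following property of the perturbed maps $F_\epsilon$.

**(R)** *For every $\eta>0$ and all large $q$, the set $(\rho(F_\epsilon)-\omega)/\epsilon$ lies in the $\eta$–neighborhood of $\mathcal I$, and contains every point of $\mathcal I$ at distance at least $\eta$ from its endpoints.*

### A. Pinched systems:

Let $\sigma\in C^1(\mathbb T)$ have a nonempty zero set $Z$, with all zeros simple, and suppose that $\lambda=\int\log|\sigma|\,d\theta>0$. On $X=\mathbb T\times[-R,R]$, where $R=1+\max|\sigma|$, consider
$$F_\epsilon(\theta,x)=\big(\theta+\omega+\epsilon g(\theta,x),\ [\sigma(\theta)+\epsilon v(\theta,x)]\tanh x\big). \tag{3}$$
Here $g$ and $v$ are continuous, and $g$ is even in $x$.

Keller [1996] showed that the unperturbed map for $(\theta,|x|)$ has an invariant graph $\varphi_1$ that is positive almost everywhere and zero on a dense set. For almost every $\theta$ it attracts every $|x|>0$. This graph is the SNA. The repeller is $\varphi_0=0$.

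**Theorem 1.** *For the maps in Eq. (3), the following hold for all large $q$.*

*(i) If $\Delta\ne0$, then (R) holds and $h(F_\epsilon)\ge c/q$.*

*(ii) If $\sigma,g,v$ are real analytic, then $h(F_\epsilon)\le C(\log q)/q$.*

In Eq. (1) we have $\lambda=\log\alpha$ and $\Delta=\int\varphi_1^2>0$, so Eq. (2) follows.

### B. Invertible systems:

The second family is of the type proposed by Hunt and Ott [2001] as a source of robust SNAs. On $\mathbb T^2$, let
$$F_\epsilon(\theta,x)=\big(\theta+\omega+\epsilon g(\theta,x),\ f(\theta,x)\big), \tag{4}$$
with $f$ and $g$ of class $C^1$. The lift of $f$ is assumed to satisfy $\partial_\theta f>0$, $\partial_xf>0$, $f(\theta,x+1)=f(\theta,x)+1$ and $f(\theta+1,x)=f(\theta,x)+w$, for an integer $w\ge1$.

We assume that $F_0$ has measurable invariant graphs $\varphi_0,\varphi_1$, distinct almost everywhere, such that in almost every fibre:

- closed arcs missing $\varphi_0$ shrink to zero length in forward time;
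- closed arcs missing $\varphi_1$ shrink to zero length in backward time.

By Oseledets' theorem, this holds for projective $SL(2,\mathbb R)$ cocycles with positive exponent. An example is Herman's [1983] cocycle, the product of the rotation by $2\pi\theta$ with $\mathrm{diag}(\mu,\mu^{-1})$, for any $\mu>1$ and any irrational $\omega$.

**Theorem 2.** *For the maps in Eq. (4), if $\Delta\ne0$, then (R) holds and $h(F_\epsilon)>0$ for all large $q$.*

In both families, $\Delta\neq0$ excludes only a hyperplane of feedback functions. Some condition is necessary, since $g=g(\theta)$ leaves the skew product intact. Property (R) also rules out a hidden drive. If a map homotopic to $\theta$ semiconjugated $F_\epsilon$ to a circle homeomorphism, all orbits would have the same frequency.

### C. Preliminaries:

Changing the signs of $g$ and $v$, we may assume $\epsilon>0$. Reflecting $\theta$ in Eq. (3), or $(\theta,x)$ in Eq. (4), we may assume $\Delta>0$ whenever $\Delta\ne0$. Put $G=\max|g|$ and $M=\lfloor q/(1+4AG)\rfloor$. Three facts are used repeatedly.

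- **Density.** Every interval of length $3/q$ contains a point $j\omega$ mod 1 with $0\le j<q$. This follows from $|j\omega-jp/q|<1/q$.

- **Separation.** For $0<j<q$, the distance from $j\omega$ to $\mathbb Z$ exceeds $1/(2q)$. Hence, in any sequence with $|\theta_{j+1}-\theta_j-\omega|\le\epsilon G$, any $M$ consecutive terms are $1/(4q)$–separated on $\mathbb T$. For $K\ge1$, an arc of length $r$ therefore contains at most $CK(1+qr)$ of any $Kq$ consecutive terms.

- **Averaging.** Let $u$ be continuous, and even in $x$ in the pinched case. Let $u_0,u_1$ be its means on the two graphs. For each $\eta>0$, all small $\epsilon$ and all $n$, the sum of $u$ over $n$ steps of any orbit is within $\eta n+C_\eta$ of the interval with endpoints $nu_0$ and $nu_1$.

To prove the last fact, note that the two graphs carry the only ergodic measures of the unperturbed system (for $|x|$ in the pinched case). So for some fixed $m$, all unperturbed $m$–step averages are within $\eta/2$ of the interval between $u_0$ and $u_1$. By continuity, the perturbed $m$–step averages are within $\eta$ of it. Now split the orbit into blocks of length $m$.

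Taking $u=g$ proves the first assertion of (R).

## III. THE ROUTE TO CHAOS IN PINCHED SYSTEMS

Fix an integer $K\ge1$ and $\kappa\in(0,1/4]$, and put $N=Kq$. Terms written $o(\cdot)$ or $O(\cdot)$ may depend on $K$ and $\kappa$. A phase is *clear* if its distance from $Z$ is at least $\kappa/q$.

### A. Phase drift and height:

Let $D(x)=\log(x/\tanh x)$, so that $0\le D(x)\le x^2/3$. Invariance of the graph gives
$$\log\varphi_1(\theta+\omega)-\log\varphi_1(\theta)=\log|\sigma(\theta)|-D(\varphi_1(\theta)).$$
The right side is integrable. Its Birkhoff averages tend to zero along a subsequence, by recurrence. Thus $D$ has mean $\lambda$ on $\varphi_1$ and mean zero on $\varphi_0$.

**Lemma 1.** *Every orbit segment of length $n\le N$ satisfies*
$$\theta_n-\theta_0=n\omega_0+\frac{\epsilon\Delta}{\lambda}\sum_{j<n}D(x_j)+o(1/q). \tag{5}$$
*If $x_0\ne0$ and $\theta_0,\dots,\theta_{n-1}$ are clear, then also*
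$$\log|x_n|=\log|x_0|+n\lambda-\sum_{j<n}D(x_j)+o(q), \tag{6}$$
$$\log|x_n|\ge\min\{\log|x_0|,0\}-o(q). \tag{7}$$

*Proof.* The function $g-g_0-(\Delta/\lambda)D$ has mean zero on both graphs. Averaging gives Eq. (5).

At a clear phase $|\sigma|\ge c\kappa/q$, so $\log|\sigma+\epsilon v|=\log|\sigma|+O(1/q)$. For Eq. (6) it therefore suffices to show that $\sum_{j<n}\log|\sigma(\theta_j)|=n\lambda+o(q)$.

Averaging applies to the continuous function $\max\{\log|\sigma|,\log s\}$, whose mean tends to $\lambda$ as $s\to0$. The truncation changes the sum by
$$\int_0^s\#\{j<n:|\sigma(\theta_j)|<t\}\,\frac{dt}{t}.$$
The count vanishes for $t<c\kappa/q$ and is at most $CK(1+qt)$ by separation. The integral is thus at most $CKqs+O(\log q)$. Let $q\to\infty$ and then $s\to0$.

For Eq. (7), let $i\le n$ be the last time with $|x_i|\ge1/q$, or let $i=0$ if there is none. Then $\sum_{i\le j<n}D(x_j)=O(1)$. Apply Eq. (6) from time $i$. ∎

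### B. Good phases:

Call $\theta$ *good* if the points
$$\theta+j\omega_1\quad(0\le j<N),\qquad \theta-j\omega_0\quad(1\le j\le N)$$
all have distance at least $2\kappa/q$ from $Z$. By separation, the remaining phases in an interval of length $1/q$ are covered by at most $CK$ intervals of length $4\kappa/q$. We choose $\kappa=\kappa(K)$ so small that every interval of length $1/q$ contains a good phase.

**Lemma 2.** *There is a positive $b=b(q)=o(q)$ with the following properties.*

*(a) If $\theta_N$ is good and $|x_i|\ge1/q$ for some $0\le i\le N$, then $|x_N|\ge e^{-b}$.*

*(b) If $\theta_0$ is good and $|x_0|\ge e^{-b}$, then $\theta_N=\theta_0+N\omega_1+o(1/q)$.*

*Proof.* (a) Take the last such $i$. For $i\le j<N$, Eq. (5) gives $\theta_j=\theta_N-(N-j)\omega_0+o(1/q)$, so $\theta_j$ is clear. Equation (7), applied from time $i$, gives the bound and defines $b$.

(b) Suppose that $n\le N$ and that $\theta_j$ is clear for all $j<n$. By Eq. (7), $\log|x_n|=o(q)$. Equation (6) then gives $\sum_{j<n}D(x_j)=n\lambda+o(q)$, and Eq. (5) gives
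$$\theta_n=\theta_0+n\omega_1+o(1/q).$$
If $n<N$, this shows that $\theta_n$ is clear. Induction completes the proof. ∎

### C. Bridges:

Put $B=2AG+5$ and $B'=B+2AG+1$. Neither depends on $K$.

A *bridge* over $J=[a,a+B/q]$ is a path in $\mathbb R\times[-R,R]$ whose phases range exactly over $J$, and on which $|x|\ge e^{-b}$ whenever the phase is good. The segment $J\times\{1\}$ is a bridge.

**Lemma 3.** *Let $\gamma$ be a bridge over $J$, and put*
$$I=[\,a+N\omega_0+B'/q,\ \ a+N\omega_1-1/q\,].$$
*For every interval $J'\subset I$ of length $B/q$, some subpath of $\gamma$ is mapped by $F_\epsilon^N$ to a bridge over $J'$.*

*Proof.* We first find a slow point of $\gamma$. By density, there are a lifted zero $z$ of $\sigma$ and $0\le j<q$ such that
$$z-j\omega\in[\,a+(AG+1)/q,\ a+(AG+4)/q\,].$$
Every orbit satisfies $|\theta_j-\theta_0-j\omega|\le AG/q$. Hence $\theta_j$ takes both values $z\pm1/q$ on $\gamma$. At these two phases $\sigma$ has opposite signs and modulus at least $c/q$, which exceeds $\epsilon\max|v|$.

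So $\sigma(\theta_j)+\epsilon v(\theta_j,x_j)$ vanishes at some point of $\gamma$. The orbit of this point lies on $x=0$ from time $j+1$ onward. Using Eq. (5) from that time, we get
$$\theta_N\le a+N\omega_0+(B+2AG)/q+o(1/q).$$

There is also a fast point. The interval $J$ contains a good phase, and Lemma 2(b) gives $\theta_N\ge a+N\omega_1-1/q$ for a point of $\gamma$ above it.

Thus $\theta_N$ takes every value in $I$ along $\gamma$. Choose a subpath on which it ranges exactly over $J'$. On this subpath $\theta_N-\theta_0\ge N\omega_0+1/q$. By Eq. (5), none of its orbits can have $|x_i|<1/q$ for all $i\le N$. Lemma 2(a) now shows that its image is a bridge. ∎

### D. Proof of Theorem 1(i):

The length of $I$ is at least $(K\Delta/A-B'-1)/q$, and it is $O(1/q)$. Fix $K$ so that $I$ contains two intervals of length $B/q$ at distance at least $1/q$ from each other.

Applying Lemma 3 repeatedly, with these two choices at each stage, gives $2^k$ orbits. Any two of them are at distance at least $1/q$ at one of the times $N,2N,\dots,kN$. Therefore
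$$h(F_\epsilon)\ge\frac{\log2}{Kq}.$$

Next take any $\nu$ with
$$\omega_0+\frac{B'}{Kq^2}\le\nu\le\omega_1-\frac{B+1}{Kq^2}.$$
Lemma 3 allows the choice $J'=J+N\nu$ at every stage. The nested subpaths have a common point, and its orbit has frequency $\nu$. Since $q^{-2}\le A\epsilon$ and $K$ can be arbitrarily large, (R) follows. ∎

## IV. AN UPPER BOUND FOR THE ENTROPY

Assume now that $\sigma,g,v$ are analytic, and write $F=F_\epsilon$ and $s=\sigma+\epsilon v$. Then $F$ is holomorphic, with uniformly bounded derivatives, on a fixed complex neighborhood of $X$. There it multiplies $|x|$ by at most a constant.

A *close passage* is a time at which $\mathrm{dist}(\theta_j,Z)<1/(8q)$. By separation, an orbit has at most $|Z|$ close passages in $M$ consecutive steps. We show that the growth of length and area is controlled by these rare events.

### A. Distortion and subdivision:

**Lemma 4.** *There is a constant $P\ge2$ with the following property. Let $(\theta_j,x_j)$, $0\le j\le n\le M$, be a real orbit with $x_0\ne0$ and $d_j=\mathrm{dist}(\theta_j,Z)\ge1/(16q)$ for $j<n$. If $\xi_0,\zeta_0\in\mathbb C$ satisfy $q|\xi_0|+|\zeta_0|\le q^{-P}$, then the orbit of $(\theta_0+\xi_0,x_0e^{\zeta_0})$ has the form $(\theta_j+\xi_j,x_je^{\zeta_j})$, with*
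$$m_j:=q|\xi_j|+|\zeta_j|\le q^{-2}\qquad(j\le n).$$

*Proof.* Suppose that $m_j\le q^{-2}$. The phase equation gives $q|\xi_{j+1}|\le q|\xi_j|+Cm_j/q$.

The perturbation changes $s$ by at most $Cm_j/q$, while $|s(\theta_j,x_j)|\ge cd_j$. So it changes $\log s$ by at most $Cm_j/(qd_j)$.

The function $\zeta\mapsto\log\tanh(x_je^\zeta)$ has derivative $2x_j/\sinh2x_j\in(0,1]$ at zero, and a uniformly bounded second derivative near zero. So it changes by at most $|\zeta_j|+C|\zeta_j|^2$. Altogether,
$$m_{j+1}\le\Big(1+\frac{C}{qd_j}\Big)m_j .$$
Separation gives $\sum_{j<n}1/(qd_j)\le C\log q$, so $m_j\le q^Cm_0$. The induction closes if $P=C+2$. ∎

**Lemma 5.** *Let $u$ be holomorphic on $|t|<2$ with $|u|\le1$. Let $L\ge3$ and $0<\tau\le1/2$. Then $[-1,1]$ can be divided into at most $(L/\tau)^C$ intervals of length at most $\tau$, with the following property. On the disc that has the same centre as the interval and twice its radius, either $|u|\le e^{-L}$, or $u$ has no zero and $\log u$ oscillates by at most $\tau$.*

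*Proof.* If $|u|\le e^{-L}$ on $|t|\le3/2$, use equal intervals. Otherwise Jensen's formula shows that $u$ has at most $CL$ zeros in $|t|<7/4$. Let $d(t)$ be the minimum of 1 and the distance from $t$ to these zeros.

Divide $u$ by their Blaschke product in that disc. The quotient has no zeros, is bounded by 1, and exceeds $e^{-L}$ in modulus somewhere in $|t|\le3/2$. Harnack's inequality bounds its logarithmic derivative by $CL$ on $|t|\le3/2$. Hence $|u'/u|\le CL/d(t)$ there.

Bisect $[-1,1]$ repeatedly, and stop at an interval with centre $t$ and length $\ell$ when
$$\ell\le \frac{c\tau}{L}\max\{d(t),e^{-2L}\},$$
where $c$ is small. If $d(t)\ge e^{-2L}$, the second alternative holds. If not, the disc lies within $2e^{-2L}$ of a zero, and Cauchy's estimate gives $|u|\le8e^{-2L}\le e^{-L}$.

There are $O(L+\log(1/\tau))$ generations. An interval is bisected only if $d(t)<L\ell/(c\tau)$, which holds for $O(L^2/\tau)$ intervals in each generation. ∎

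### B. Growth of length:

A *chart* is a holomorphic map $\gamma$ from $|t|<2$ to $\mathbb C^2$ that sends $[-1,1]$ into $\mathbb R\times[-R,R]$ and satisfies $|\gamma(t)-\gamma(0)|\le1/q$. Its real arc has bounded length. We claim that the image of this arc under $F^M$ splits into at most $q^C$ arcs of charts.

Suppose that we have a chart at a time $j<M$. Apply Lemma 5 to its $x$–component divided by $R+1$. Take $\tau=q^{-P}/3$ and $L=C_1q$, with $C_1$ large. This produces at most $q^C$ pieces. On each associated disc, Cauchy's estimate bounds the deviation of the phase from its central value by $2\tau/q$. There are two cases.

- **The first alternative holds.** By the choice of $C_1$, we have $|x|\le q^{-2}$ on the disc up to time $M$. The phase deviation satisfies $|\xi_{n+1}|\le(1+C\epsilon)|\xi_n|+C\epsilon q^{-2}$, so it remains $o(1/q)$. After affine rescaling, the piece is a chart at time $M$.

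- **The second alternative holds.** Follow the orbit of the centre until time $M$, or until the first time $j'<M$ at which it is within $1/(16q)$ of $Z$. By Lemma 4, the image of the disc has diameter $O(q^{-2})$ up to then. The piece is therefore a chart at time $M$ or at time $j'+1$, respectively. In the latter case all its real points have a close passage at time $j'$, and we repeat the subdivision if $j'+1<M$.

No point undergoes more than $|Z|+1$ subdivisions, which proves the claim. A straight segment of bounded length consists of $O(q)$ arcs of charts. Uniformly over such segments $\gamma$, we obtain
$$\mathrm{length}(F^n\gamma)\le C_q\,q^{Cn/M}. \tag{8}$$

### C. Growth of area:

Suppose that two distinct points $(\theta,x)$ and $(\tilde\theta,\tilde x)$ have the same image. The phase equation gives $|\theta-\tilde\theta|\le C\epsilon|x-\tilde x|$, so $x\ne\tilde x$. The second equation gives
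$$|s(\theta,x)|\,|\tanh x-\tanh\tilde x|\le|s(\theta,x)-s(\tilde\theta,\tilde x)|\le C\epsilon|x-\tilde x|.$$
Hence $\mathrm{dist}(\theta,Z)\le C\epsilon$. Backward orbits can therefore branch only at close passages.

The fibres of an analytic map on a compact semianalytic set contain a uniformly bounded number of isolated points [Gabrielov, 1968]. Applying this with $\epsilon$ as an extra variable, we see that each point has at most $n_0$ regular preimages under $F$, with $n_0$ independent of $\epsilon$. Counting backward branches and using the area formula gives
$$\int_X|\det DF^n|\le C\,n_0^{|Z|(n/M+1)}. \tag{9}$$

### D. Proof of Theorem 1(ii):

For a $C^\infty$ self–map $H$ of a closed surface,
$$h(H)=\lim_{n\to\infty}\frac1n\log\int\max\{1,\|DH^n\|,|\det DH^n|\}$$
[Kozlovski, 1998; see also Newhouse, 1988, for the upper bound by volume growth].

To apply this, regard $[-R,R]$ as an arc of a circle. Choose a smooth map $r$ from that circle onto $[-R,R]$ that has two monotone branches and is the identity on $[-R+\frac12,R-\frac12]$. Put $H=F\circ(\mathrm{id}\times r)$. For small $\epsilon$, the image of $F$ lies in the band where $r$ is the identity. Hence $H^n=F^n\circ(\mathrm{id}\times r)$ and $h(H)=h(F)$.

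By Fubini's theorem, Eq. (8) for horizontal and vertical segments bounds $\int\|DH^n\|$. Equation (9) bounds the integral of the determinant. Therefore $h(F)\le C(\log q)/M$, as required. ∎

## V. FEEDBACK IN INVERTIBLE SYSTEMS

The maps in Eq. (4) are homotopic to a Dehn twist. For such torus homeomorphisms, $\rho(F)$ is a compact interval, and the entropy is positive if this interval is nondegenerate [Doeff, 1997; Addas-Zanata, 2005; see also Addas-Zanata *et al.*, 2014]. It therefore suffices to prove that, for each $\eta>0$ and large $q$,
$$\max\rho(F_\epsilon)\ge\omega+\epsilon(g_1-3\eta), \tag{10}$$
together with the corresponding bound $\min\rho(F_\epsilon)\le\omega+\epsilon(g_0+3\eta)$.

Our proof of Eq. (10) uses only that $F=F_\epsilon$ tends to $F_0$ in $C^1$ and has the form
$$\theta'=\theta+\omega+\epsilon g+o(\epsilon),\qquad x'=f+O(\epsilon).$$
After the reflection $x\mapsto-x$, the inverse map has this form too, with the roles of the graphs exchanged. So Eq. (10) for the inverse gives the bound on the minimum.

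### A. Descending pseudo-orbits:

A sequence $(\theta_i,x_i)$ in $\mathbb R^2$ is *descending* if each term is obtained by applying $F$ to the preceding one and then possibly lowering the phase. The next lemma is a form of the supersolution argument of Angenent [1990].

**Lemma 6.** *For every descending sequence and every $n$, there is a true orbit with $\theta_n'-\theta_0'\ge\theta_n-\theta_0$.*

*Proof.* Define $\Theta^\pm(x,y)$ by $F(\Theta^-,x)=(\Theta^+,y)$. The twist condition and $\det DF>0$ imply that $\Theta^-$ increases with $y$ and that $\Theta^+$ decreases with $x$. Both functions equal $(y-x)/w+O(1)$. For $0<i<n$, put
$$E_i(y)=\Theta^-(y_i,y_{i+1})-\Theta^+(y_{i-1},y_i).$$
This increases with $y_{i-1}$ and with $y_{i+1}$. Orbits correspond to $E_i=0$, and the descending sequence satisfies $E_i(x)\le0$.

Consider all sequences $y\le x$ with $y_0=x_0$, $y_n=x_n$ and $E_i(y)\le0$. Their second differences are bounded above, so they form a compact set. Choose one that minimizes $\sum y_i$. If some $E_i(y)$ were negative, we could lower $y_i$ slightly and remain in the set. So $y$ gives a true orbit. Finally,
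$$\theta_0'=\Theta^-(y_0,y_1)\le\theta_0,\qquad \theta_n'=\Theta^+(y_{n-1},y_n)\ge\theta_n. \qquad ∎$$

### B. A nearby rational frequency:

Let $t=q^2[\omega+\epsilon(g_1-5\eta/2)-p/q]$, which is bounded. For an integer $K$, put $k=\lfloor Kt\rfloor$. Choose $N\in[Kq,(K+1)q)$ so that $m=(Np+k)/q$ is an integer. Then
$$q^2(m/N-p/q)=kq/N=t+O(1/K).$$
For a large fixed $K$, the number $\nu=m/N$ therefore satisfies
$$\omega+\epsilon(g_1-3\eta)\le\nu\le\omega+\epsilon(g_1-2\eta).$$
We divide $N$ into $S$ blocks whose lengths differ by at most one.

**Lemma 7.** *There are $S$ and $r>0$ such that, for large $q$ and each block length $n$, the following holds for all $\theta$ outside a set of measure less than $1/S$. Every orbit starting at $(\theta,x)$ with $\mathrm{dist}(x,\varphi_1(\theta))\le r$ satisfies*
$$\theta_n\ge\theta+n\nu,\qquad \mathrm{dist}(x_n,\varphi_1(\theta+n\nu))\le r .$$

*Proof.* Let $f^i_\theta$ be the lifted $i$–step fibre map of $F_0$, and put $\delta=C_2\epsilon n$. For large $C_2$, monotonicity of $f$ in both variables, with $\partial_\theta f\ge c$, gives
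$$f^i_{\theta-\delta}(x)\le x_i\le f^i_{\theta+\delta}(x)\qquad(i\le n).$$
Define
$$W_i(\theta)=\int_0^1\big[f^i_{\theta+\delta}(x)-f^i_{\theta-\delta}(x)\big]\,dx\ \ge0 .$$
Since $f^i_{\theta+1}=f^i_\theta+iw$, we have
$$\int_0^1W_i\,d\theta=2\delta iw\le C(K+2)^2/S^2 .$$

Fix $\eta'>0$, small in terms of $\eta$ and $g$. By Markov's inequality, we can choose $S$ so that, outside a set of measure $1/(4S)$, we have $W_n\le1/8$ and $W_i\le\eta'$ for all but a fraction $\eta'$ of the times $i<n$. Next choose $r<1/8$ so that $\mathrm{dist}(\varphi_0,\varphi_1)>4r$ outside a set of measure $1/(4S)$.

Let $J$ be a lift of the fibre with the open $2r$–neighborhood of $\varphi_0(\theta)$ removed. Then $|J|\ge1/2$, and $J$ contains lifts of $x$ and of $\varphi_1(\theta)$. Put $\ell_i=|f^i_{\theta-\delta}J|+|f^i_{\theta+\delta}J|$.

We now use continuity of translations in measure, the shrinking of arcs, and Birkhoff's theorem. Outside a further set of measure $o(1)$, they give the following.

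- The interval $J$ is at distance at least $r$ from $\varphi_0(\theta\pm\delta)$ and contains lifts of $\varphi_1(\theta\pm\delta)$.
- Both $\ell_n$ and $n^{-1}\sum_{i<n}\ell_i$ are $o(1)$.
- The points $\varphi_1(\theta\pm\delta+n\omega)$ are within $o(1)$ of $\varphi_1(\theta+n\nu)$.
- The $n$–step average of $g$ along the $F_0$–orbit of $(\theta,\varphi_1(\theta))$ is $g_1+o(1)$.

The interval
$$H_i=[\min f^i_{\theta-\delta}J,\ \max f^i_{\theta+\delta}J]$$
contains $x_i$ and a lift of $\varphi_1(\theta+i\omega)$. Since $|J|\ge1/2$, its length is at most $2W_i+\ell_i$. So $x_i$ is within $3\eta'$ of $\varphi_1(\theta+i\omega)$ for all but a fraction $2\eta'$ of the times. By the choice of $\eta'$, the average of $g$ along the orbit is at least $g_1-\eta$. This gives $\theta_n\ge\theta+n\nu$.

At time $n$, both endpoints of $H_n$ are within $o(1)$ of lifts of $\varphi_1(\theta+n\nu)$. These lifts coincide, because $|H_n|<1/2$. This proves the second assertion. ∎

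### C. Proof of Theorem 2:

Each of the $S$ exceptional sets has measure less than $1/S$. So there is a $\theta$ for which Lemma 7 applies at $\theta+j\nu$ whenever $j$ is the starting time of a block.

Start at $(\theta,\varphi_1(\theta))$ and follow $F$. At the end of each block, at time $j$, lower the phase to $\theta+j\nu$. After $N$ steps the phase is $\theta+m$, and $x$ is again within $r$ of $\varphi_1(\theta)$. The construction can therefore be repeated indefinitely.

This gives a descending sequence with frequency $\nu$. Lemma 6 provides arbitrarily long orbit segments with mean frequency at least $\nu$. A limit of their empirical measures has an ergodic component with frequency at least $\nu$. This proves Eq. (10). ∎

## VI. SUMMARY

In both families studied here, the absence of chaos depends on the skew–product structure. A feedback with different averages on the attractor and the repeller opens a frequency interval of length asymptotic to $|\epsilon\Delta|$ and creates positive topological entropy. For analytic pinched systems the entropy sets in with exponent $1/2$.

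The conclusions hold for all small $\epsilon\ne0$ when $\omega$ has bounded partial quotients. For any other irrational $\omega$, they hold on the admissible ranges $|\epsilon|\asymp q^{-2}$.

Several questions remain open. We have not decided whether the logarithm in Eq. (2) is needed. Positive topological entropy does not imply that Lebesgue–typical orbits are chaotic, since stable periodic orbits may coexist with the chaotic set. Finally, the degenerate case $\Delta=0$ is not settled, so specially tuned systems may still have SNAs in the presence of feedback.
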